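# A short proof of the Bishop–Del Moral stability theorem, with two necessary corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bishop and Del Moral stated a three-part stability theorem for linear systems whose coefficient matrix is a small random perturbation of a stable flow. We give a one-page proof based on a single scalar random variable. The main estimate, on moments, reduces to a geometric series and the inequality $e^z\le 1+ze^z$. It comes out with four times the original decay rate, on a longer time interval.

Two of the three assertions are false as printed: one omits a condition on the initial transient, and in the other a $\limsup$ must be a $\liminf$. We give scalar counterexamples to both. With these two corrections, we prove the whole theorem with its original hypotheses and constants.

## 1. The setting and the known result

Let $\|\cdot\|$ denote the Euclidean norm on $\mathbb R^r$ and the spectral norm on $r\times r$ matrices. Let $\mu(M)=\max_{\|x\|=1}\langle x,Mx\rangle$ be the logarithmic norm. For a random number or matrix $X$, write $|X|_n=(\mathbb E\|X\|^n)^{1/n}$. For a locally bounded measurable matrix path $M$, the transition matrix is defined by
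$$\partial_t\mathcal E_{s,t}(M)=M_t\,\mathcal E_{s,t}(M),\qquad \mathcal E_{s,s}(M)=\mathrm{Id}.$$

Let $A$ be a deterministic matrix path, and let $A^\epsilon$, $\epsilon\in[0,1]$, be càdlàg random matrix paths. The hypotheses of [1] are as follows.

- **(H0)** $\|A_t-A_\infty\|\le ae^{-bt}$ for all $t\ge0$, where $b>0$ and $\mu(A_\infty)=-c_0<0$.
- **(H1)** (H0) holds, and for each $n\ge1$ there is $\epsilon_n\in[0,1]$ such that $|A^\epsilon_t-A_t|_n\le c_n\epsilon$ for all $t\ge0$ and $\epsilon\le\epsilon_n$.
- **(H2)** (H1) holds with every $\epsilon_n=1$, and $|A^\epsilon_t|_n\le d_1+\epsilon d_2\sqrt n$ for all $n,t,\epsilon$.

Put $D=d_1\vee d_2$ and
$$\epsilon_n(\nu)=\epsilon_n\wedge\frac{\nu^{1/n}c_0}{4c_n},\qquad T_n=\frac4{c_0}\log\Big(1+2^{2+1/(2n)}\frac{c_{2n}}{c_0}\Big),$$
$$T_n^\epsilon=\frac{\log(1/\epsilon^2)}{2(4e+\sqrt{2e})D+c_0}\wedge\frac1{2nd_2\epsilon^2}.$$
The exponent in $T_n$ is typeset as $2+\frac12n$ in [1], while the proof there gives $2+1/(2n)$. Everything below holds for either reading.

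Theorem 2.1 of [1], in its arXiv version, makes three assertions. In each, $s\ge0$ and $\nu\in(0,1)$ are arbitrary.

**(B1)** Assume (H1) for $n=2$, and let $\overline A^\epsilon_t=\mathbb EA^\epsilon_t$. If $t\ge 2a/(\nu bc_0)$ and $\epsilon\le\epsilon_2\wedge\frac{\nu c_0}{2c_2}$, then
$$\log\|\mathcal E_{s,s+t}(\overline A^\epsilon)\|\ \vee\ \mathbb E\log\|\mathcal E_{s,s+t}(A^\epsilon)\|\le-(1-\nu)c_0t.$$

**(B2)** Assume (H1), and let $\epsilon\le\epsilon_n(\nu)$ for some $n\ge1$. For $s\le t_k\uparrow\infty$, put $\lambda_k=t_k^{-1}\log\|\mathcal E_{s,t_k}(A^\epsilon)\|$. Then
$$\mathbb P\big(\limsup_k\lambda_k<-c_0/2\big)>1-\nu.$$

**(B3)** Assume (H2). If $n\ge1$ and $\epsilon$ is small enough that $T_n<T_n^\epsilon$, then
$$|\mathcal E_{s,s+t}(A^\epsilon)|_n\le e^{-c_0t/4}\qquad\text{for }T_n\le t\le T_n^\epsilon.$$

The theorem is applied to ensemble Kalman–Bucy filters in [2, 3]. I know of no proof other than the argument in [1], and of no earlier correction.

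## 2. The result

Assertions (B2) and (B3) cannot be proved literally, because both have counterexamples (Section 4). To state the correct theorem, we measure the deterministic transient by
$$\delta=\delta(s,t)=\int_s^{s+t}ae^{-bu}\,du\ \le\ ae^{-bs}\min(t,1/b).$$

**Theorem.**

1. *Assertion (B1) holds as stated.*

2. *Under the assumptions of (B2),*
$$\mathbb P\big(\|\mathcal E_{s,s+t}(A^\epsilon)\|\le e^{-c_0t/2}\big)\ge1-\nu\quad\text{for all }t>0\text{ with }\delta\le c_0t/4,\tag{1}$$
*and*
$$\mathbb P\big(\liminf_k\lambda_k<-c_0/2\big)\ge1-2^{-n}\nu>1-\nu.\tag{2}$$
*Moreover, (B2) holds as stated, with $\limsup$, if either $\lambda_k$ or*
$$Y_k=\frac1{t_k}\int_s^{t_k}\|A_u^\epsilon-A_u\|\,du$$
*converges almost surely.*

3. *Assume (H2), and let $n\ge1$ and $s,t\ge0$. Suppose that*
$$2nd_2t\epsilon^2\le1\quad\text{and}\quad\epsilon\le e^{-7Dt},\tag{3}$$
*as is the case for every $t\le T_n^\epsilon$. Then*
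$$|\mathcal E_{s,s+t}(A^\epsilon)|_n\le\Big(1+\frac{3c_{2n}}{c_0}\Big)e^{\delta-c_0t}.\tag{4}$$
*In particular, (B3) holds with the original $T_n$ and $T_n^\epsilon$ whenever $\delta\le c_0t/2$.*

The condition $\delta\le c_0t/2$ is mild. It holds if $2ae^{-bs}\le c_0$, and it holds if $t\ge2a/(bc_0)$. The latter follows from $t\ge T_n$ as soon as
$$c_{2n}\ge\tfrac14c_0\,e^{a/(2b)}.$$
The constants $c_n$, $n\ge1$, are only upper bounds, so they can always be enlarged to satisfy this. **With that normalisation, (B3) holds word for word.**

**What is new.** Most of the proof in [1] is spent on (B3). It first proves an exponential-moment lemma by applying Stirling's formula separately to the even and odd terms of a series. It then splits the expectation over a good event and its complement, inserts a tail estimate, and balances the two terms.

Here the three displays (7)–(9) replace all of that. They use no Stirling formula, parity cases, event splitting or tail estimate. They also give more: (4) has rate $c_0$ instead of $c_0/4$, holds from $t=0$, and has a longer logarithmic horizon. The counterexamples, and the optimality of the horizon proved in Section 5, also appear to be new.

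**What is borrowed.** Inequality (5) below is the classical logarithmic-norm bound [4], and it is also the starting point of [1]. Our short derivations of (B1) and (1) are essentially those of [1]. Controlling growth by a time average of the perturbation goes back at least to Kozin [5] and Infante [6]. Expanding an exponential in moments is a standard device, also used in [1].

## 3. Proof of the theorem

Let $x_u$ be a nonzero solution of $\dot x_u=M_ux_u$. By (H0), for almost every $u$,
$$\frac d{du}\log\|x_u\|=\frac{\langle x_u,M_ux_u\rangle}{\|x_u\|^2}\le-c_0+ae^{-bu}+\|M_u-A_u\|.$$
Integrating gives
$$\log\|\mathcal E_{s,s+t}(M)\|\le-c_0t+\delta+\int_s^{s+t}\|M_u-A_u\|\,du.\tag{5}$$
For $M=A^\epsilon$, call the last integral $Z$. By Minkowski's integral inequality and (H1),
$$|Z|_n\le c_n\epsilon t\qquad(\epsilon\le\epsilon_n).\tag{6}$$

**Part 1.** We have $\|\overline A_u^\epsilon-A_u\|\le\mathbb E\|A_u^\epsilon-A_u\|$. So by (5) and (6), both quantities in (B1) are at most
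$$-c_0t+\delta+\mathbb EZ\le-c_0t+a/b+c_2\epsilon t.$$
By assumption, each of the last two terms is at most $\nu c_0t/2$.

**Part 2.** By (5), the event in (1) can fail only if $Z>c_0t/4$. By Markov's inequality and (6), this has probability at most $(4c_n\epsilon/c_0)^n\le\nu$.

Next let $Y=\liminf_kY_k$. By (6) and Fatou's lemma, $|Y|_n\le c_n\epsilon$. Hence
$$\mathbb P(Y\ge c_0/2)\le(2c_n\epsilon/c_0)^n\le2^{-n}\nu.$$
By (5), $\lambda_k\le-c_0+Y_k+(c_0s+a/b)/t_k$. Therefore $\liminf\lambda_k\le-c_0+Y$, which proves (2). If $\lambda_k$ or $Y_k$ converges, the same inequality gives $\limsup\lambda_k\le-c_0+Y$.

**Part 3.** Taking $\epsilon=0$ in (H2) gives $\|A_u\|\le D$ for all $u$. It follows that $c_0\le\|A_\infty\|\le D$, and that $|A^\epsilon_u-A_u|_p\le 2D+\epsilon d_2\sqrt p$ for every order $p$.

Put $\tau=Dt$. For $k\ge1$, Minkowski's inequality, the first condition in (3), and the arithmetic–geometric mean inequality give
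$$|Z|_{2nk}\le2\tau+d_2t\epsilon\sqrt{2nk}\le2\tau+\sqrt{\tau k}\le3\tau+k/4.\tag{7}$$
Expand $e^Z$ in powers of $Z$, and use $|Z^k|_{2n}=|Z|_{2nk}^k$. Since $x^k/k!\le2^{-k}e^{2x}$ for $x\ge0$, and $\sqrt e/2<5/6$,
$$|e^Z|_{2n}\le\sum_{k\ge0}\frac{(3\tau+k/4)^k}{k!}\le e^{6\tau}\sum_{k\ge0}\Big(\frac{\sqrt e}2\Big)^k\le6e^{6\tau}.\tag{8}$$
Now apply $e^Z\le1+Ze^Z$ and Cauchy–Schwarz. By (6), (8) and $\epsilon\le e^{-7\tau}$,
$$|e^Z|_n\le1+|Z|_{2n}\,|e^Z|_{2n}\le1+\frac{6c_{2n}}D\,\tau e^{-\tau}\le1+\frac{3c_{2n}}{c_0}.\tag{9}$$
By (5), $\|\mathcal E_{s,s+t}(A^\epsilon)\|\le e^{\delta-c_0t}e^Z$, so (4) follows.

Finally, $t\le T_n^\epsilon$ implies (3), because $4e>7$. Also $t\ge T_n$ implies $1+3c_{2n}/c_0\le e^{c_0t/4}$. If in addition $\delta\le c_0t/2$, the right side of (4) is at most $e^{-c_0t/4}$. ∎

This completes the proof. The remaining sections show that the corrections are needed and add two complements.

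## 4. Both corrections are necessary

### Example 1: (B2) is false, even under (H2)

Take $r=1$ and $A_t=A_\infty=-1$, so that $c_0=1$ and $a=0$. Choose $p:(0,1]\to(0,1]$ with $p(\epsilon)=O(\epsilon^n)$ as $\epsilon\to0$ for every $n$, for instance $p(\epsilon)=e^{-1/\epsilon}$. Set $p(0)=0$.

Let $I_0=[0,1)$ and $I_j=[2^{j-1},2^j)$ for $j\ge1$. Let $U_0,U_1,\dots$ be independent and uniform on $(0,1)$. For $t\in I_j$, define
$$A_t^\epsilon=\begin{cases}+1&\text{if }U_j<p(\epsilon),\\-1&\text{otherwise.}\end{cases}$$
These paths are càdlàg, with $|A_t^\epsilon|_n=1$ and $|A_t^\epsilon-A_t|_n=2p(\epsilon)^{1/n}$. Thus (H2) holds with $d_1=d_2=1$ and the finite, nondecreasing constants
$$c_n=2\sup_{0<\epsilon\le1}p(\epsilon)^{1/n}/\epsilon.$$

Fix $\epsilon>0$. For $t\in I_j$ with $j\ge3$, let $G_t$ be the event that $U_{j-2},U_{j-1},U_j$ are all less than $p(\epsilon)$. On $G_t$ we have $A^\epsilon=+1$ throughout $[t/4,t]$. Hence, for $s\le t/4$,
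$$\mathbb P(G_t)=p(\epsilon)^3,\qquad\log\mathcal E_{s,t}(A^\epsilon)=\int_s^tA_u^\epsilon\,du\ge\frac t2\quad\text{on }G_t.\tag{10}$$

Given any $t_k\uparrow\infty$, pass to a subsequence whose successive ratios are at least $8$. The corresponding events $G_{t_k}$ involve disjoint triples of the $U_j$, so they are independent. By the second Borel–Cantelli lemma, almost surely infinitely many of them occur. Therefore
$$\limsup_k\lambda_k\ge1/2\quad\text{almost surely.}$$
The event in (B2) thus has probability **zero**, for every $\epsilon>0$, every $s$, and every sequence $t_k\uparrow\infty$. No change of the threshold $\epsilon_n(\nu)$ to another positive value can repair (B2).

The faulty step in [1] is the inequality $\mathbb P(\limsup F_k)\le\liminf\mathbb P(F_k)$ for a sequence of events $F_k$, attributed there to Fatou's lemma. The lemma gives this bound only for $\mathbb P(\liminf F_k)$.

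### Example 2: (B3) needs a condition on the transient

Take $r=1$ and
$$A_t^\epsilon=A_t=-1+2e^{-bt}.$$
For every $b>0$, (H2) holds with $a=2$ and $c_0=c_n=d_1=d_2=1$. The times $T_n$ and $T_n^\epsilon$ do not depend on $b$, and $T_n<T_n^\epsilon$ for small $\epsilon$.

However, $A_u\ge0$ for $u\le(\log2)/b$. Hence $\mathcal E_{0,t}(A^\epsilon)\ge1$ for $t\le(\log2)/b$. Choosing $b=(\log2)/T_n$ contradicts (B3) at $s=0$, $t=T_n$.

Since $(\log 2)/b>a/(3bc_0)$, the sufficient waiting time $2a/(bc_0)$ of Section 2 is optimal up to a constant factor. The argument in [1] does use a restriction of this kind in its tail estimate, written "$s\vee t\ge h$", but the restriction is missing from the statement.

## 5. Two complements

### The logarithmic horizon is optimal

The rate $c_0$ in (4) cannot be improved, as $A^\epsilon_t=A_t=-c_0\,\mathrm{Id}$ shows. The order of the horizon cannot be improved either.

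**Proposition.** *Fix $n\ge1$, and let $T(\epsilon)\in(0,\infty)$ tend to infinity as $\epsilon\to0$. Then $|\mathcal E_{0,T(\epsilon)}(A^\epsilon)|_n\to0$ for every family satisfying (H2) if and only if $T(\epsilon)=O(\log(1/\epsilon))$.*

*Proof.* Suppose $t=T(\epsilon)\le K\log(1/\epsilon)$ for small $\epsilon$, and fix an integer $m>6DK$. For small $\epsilon$ the first condition in (3) holds, and this is all that (8) requires. Since $e^z\le e+z^me^z$ for $z\ge0$,
$$|e^Z|_n\le e+|Z|_{2nm}^m\,|e^Z|_{2n}\le e+6(c_{2nm}\epsilon t)^m\epsilon^{-6DK}=e+o(1).$$
By (5), $|\mathcal E_{0,t}(A^\epsilon)|_n=O(e^{-c_0t})$, which tends to zero.

Conversely, suppose $T(\epsilon_i)/\log(1/\epsilon_i)\to\infty$ along some sequence $\epsilon_i\downarrow0$. In Example 1, take $p(\epsilon_i)=e^{-T(\epsilon_i)/6}$, and $p(\epsilon)=e^{-1/\epsilon}$ for all other $\epsilon>0$. This $p$ vanishes faster than every power of $\epsilon$, so (H2) holds. By (10), for large $i$,
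$$|\mathcal E_{0,T(\epsilon_i)}(A^{\epsilon_i})|_n\ge\mathbb E\,\mathcal E_{0,T(\epsilon_i)}(A^{\epsilon_i})\ge p(\epsilon_i)^3e^{T(\epsilon_i)/2}=1.\qquad∎$$

### (B2) holds as printed for ergodic Markov coefficients

Add to the assumptions of (B2) that $A_t^\epsilon=F(Q_t)$, where $F$ is continuous and $Q$ is a time-homogeneous càdlàg Markov process. Suppose the law of $Q_t$ converges in total variation to an invariant law $\pi$. We show that $Y_k$ converges almost surely, so that Part 2 gives (B2).

Put $f=\|F-A_\infty\|$. For every $L>0$,
$$\pi(f\wedge L)=\lim_{t\to\infty}\mathbb E[f(Q_t)\wedge L]\le c_n\epsilon,$$
so $f$ is $\pi$-integrable. Let $C$ be the set of paths along which $t^{-1}\int_0^tf(Q_u)\,du$ converges. Birkhoff's ergodic theorem gives $\mathbb P_\pi(C)=1$. The set $C$ is invariant under time shifts, so by the Markov property
$$\mathbb P(Q\in C)=\mathbb P_{\mathrm{Law}(Q_t)}(C)\xrightarrow[t\to\infty]{}\mathbb P_\pi(C)=1.$$
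Since $\int_0^\infty\|A_u-A_\infty\|\,du<\infty$, the sequence $Y_k$ converges whenever $Q\in C$.

The motivating application in [1] has this Markov form, with $Q$ a Riccati diffusion. Conditions for its convergence to equilibrium are given in [2, Theorem 2.4].
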